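\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
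\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}{\mathfrak{p}}

\title[Zero-cycles and primes of good reduction]{Zero-cycles and primes of good reduction in the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Pagano's criterion for a prime of good ordinary reduction to play no role in the Brauer--Manin obstruction to weak approximation. It uses no Swan conductors. An elementary calculation with symbols, combined with classical results on zero-cycles over finite fields, shows that all local points have the same cycle class. The same calculation gives Pagano's criterion for K$3$ surfaces with non-ordinary reduction.
\end{abstract}
\maketitle

\section{Introduction}
Consider a smooth, proper, geometrically integral variety $V$ over a number field $k$. A class $\A\in\br(V)$ defines, at each prime $\ip$ of $k$, an evaluation map
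\[
\ev_\A\colon V(k_\ip)\rightarrow\br(k_\ip)\simeq\Q/\Z .
\]
The sum of the evaluation maps over all places vanishes on the closure of $V(k)$ in the adelic points. This is the Brauer--Manin obstruction to weak approximation, and to compute it one has to know at which primes the evaluation maps vary. We take the following terminology and question from Pagano \cite{Pagano}.

\begin{defi}
A prime $\ip$ \emph{plays a role} in the Brauer--Manin obstruction to weak approximation on $V$ if some $\A\in\br(V)$ takes at least two values on $V(k_\ip)$.
\end{defi}

\begin{question}\label{question}
When $\Pic(\bar V)$ is finitely generated and torsion-free, which primes can play a role?
\end{question}

The question goes back to Swinnerton-Dyer, see \cite[Question~1]{CTS}. Let $\ip$ be a prime of good reduction, with residue characteristic $p$, absolute ramification index $e_\ip$ and special fibre $Y$. Bright and Newton showed, in the setting of Question~\ref{question}, that $\ip$ plays no role if $e_\ip<p-1$ and $\h^0(Y,\Omega^1_Y)=0$ \cite[Theorem~D]{BN}. They also showed that, if $\h^0(V,\Omega^2_V)\neq0$, a prime of good ordinary reduction does play a role after a finite extension of $k$ \cite[Theorem~C]{BN}; see \cite{ANP} for non-ordinary primes. Pagano found conditions on $e_\ip$ that prevent this from happening \cite[Theorems~1.3 and~1.4]{Pagano}. Our aim is to give a simpler proof of her two theorems.

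\begin{thm}[Pagano]\label{thm: ordinary}
Suppose that $Y$ is ordinary, that $\h^0(Y,\Omega^1_Y)=0$ and $\h^1(\bar Y,\Z/p\Z)=0$, and that $(p-1)\nmid e_\ip$. Then $\ev_\A$ is constant on $V(k_\ip)$ for every $\A\in\br(V)\{p\}$. If $\Pic(\bar V)$ is torsion-free, as in Question~\ref{question}, this holds for every $\A\in\br(V)$, so that $\ip$ plays no role.
\end{thm}

In \cite{Pagano} the hypothesis on $\Pic(\bar V)$ appears in the question and is not repeated in the theorem. We spell it out because without it the conclusion fails for classes of order prime to $p$, see Example~\ref{example: Enriques}.

\begin{thm}[Pagano]\label{thm: non-ordinary}
Suppose that $V$ is a K$3$ surface, that $Y$ is not ordinary and that $e_\ip\leq p-1$. Then $\ip$ plays no role.
\end{thm}

Pagano's proofs analyse the wild ramification of a Brauer class. They use Kato's refined Swan conductor \cite{KatoSwan}, the regularity of the associated differential forms, formulas for its behaviour under multiplication by $p$ and under base change, and the comparison of the Swan and evaluation filtrations in \cite{BN}.

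We work with the points instead. Let $r=\dim V$. The cycle class of a local point comes from the Zariski cohomology group $\h^r$ of a sheaf of symbols on $Y$. The functor $\h^r(Y,-)$ is \emph{right exact}, so it is enough to bound this sheaf from above. Upper bounds follow from the Steinberg relation and the binomial theorem. The condition on $e_\ip$ enters in one way only: for a uniformiser $\pi$, the coefficients $p\pi^s$ and $\pi^{ps}$ in the expansion of $(1+\pi^sx)^p$ never have the same valuation. We need no field extension and no induction on the order of $\A$, and classes of order prime to $p$ are treated at the same time.

Beyond the standard theory of \'etale and coherent cohomology, the proof of Theorem~\ref{thm: ordinary} uses two classical results, stated in Theorem~\ref{thm: zero-cycles}: Bloch's formula for zero-cycles and unramified class field theory over a finite field. These are substantial theorems, but they concern $Y$ alone and involve neither the ramification index nor ordinarity. The analysis in mixed characteristic is carried out in full below.

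The ingredients have a history. The filtration of Section~\ref{subsection: filtration} and the calculations made there are adapted from the elementary part of the work of Bloch and Kato \cite[Section~4]{BK}; their structure theorem for vanishing cycles is not used. The study of $p$-adic cycles through Milnor $K$-cohomology along the special fibre appears in \cite{BEK} and \cite[Section~10]{KEW}. Closest to our method is the work of L\"uders. Over an unramified base and for odd $p$, he controls deformations of zero-cycles by $\h^r(Y,\Omega_Y^{r-1})$ \cite{LudersDef}, and in \cite{LudersAlg} he relates them to the $p$-adic cycle class map.

\subsection{Notation}
For an abelian group $G$ we write $G[n]$ for the $n$-torsion and $G\{p\}$ for the $p$-primary torsion. A bar denotes base change to an algebraic closure when placed on a variety, and reduction when placed on a function or a point. Good reduction means that there is a smooth proper model over the ring of integers of $k_\ip$; its special fibre $Y$ is then geometrically integral. The sheaves of closed and of locally exact $q$-forms on $Y$ are $Z^q_Y$ and $B^q_Y$, and forms of negative degree are zero. Cohomology with coefficients in $\Z/n\Z$ or $\mu_n^{\otimes q}$ is \'etale. All other cohomology on $Y$ is Zariski cohomology.

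\subsection{Outline}
Section~\ref{section: symbols} contains the calculation with symbols and a criterion for evaluation maps to be constant. Theorem~\ref{thm: ordinary} is deduced in Section~\ref{section: ordinary}. Section~\ref{section: example} explains the hypothesis on the Picard group, and Section~\ref{section: non-ordinary} proves Theorem~\ref{thm: non-ordinary}.

\section{Symbols and zero-cycles}\label{section: symbols}

\subsection{The local setting}
Let $L/\Q_p$ be a finite extension with uniformiser $\pi$ and residue field $\ell$. Write $p=c\pi^e$ with $c\in\Os_L^\times$, and put $e':=ep/(p-1)$. Let $\X$ be a smooth proper $\Os_L$-scheme with geometrically integral fibres of dimension $r\geq1$, and let
\[
X\xrightarrow{\ j\ }\X\xleftarrow{\ i\ }Y
\]
be its generic and special fibres. By Grothendieck's vanishing theorem, $\h^q(Y,-)$ vanishes on abelian Zariski sheaves for $q>r$. Hence $\h^r(Y,-)$ is right exact.

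Fix an integer $n\geq1$. Let $\varepsilon$ be the map from the \'etale site to the Zariski site of $Y$, and put
\[
\G:=\mathrm{R}\varepsilon_*\,i^*\mathrm{R}j_*\mu_n^{\otimes r}.
\]
Let $\Hs$ be the $r$-th cohomology sheaf of $\G$. For every open $\W\subseteq\X$ there is a restriction map
\[
\res\colon\h^q(\W\cap X,\mu_n^{\otimes r})\rightarrow\h^q(\W\cap Y,\G).
\]
It is an isomorphism for $\W=\X$, by proper base change.

Let $y\in Y$ and $R:=\Os_{\X,y}$. Elements $a_1,\dots,a_r$ of $R[1/\pi]^\times=\pi^\Z\times R^\times$ have Kummer classes on the generic fibre of a neighbourhood $\W$ of $y$. Applying $\res$ to their cup product gives a \emph{symbol} $\{a_1,\dots,a_r\}\in\Hs_y$, which is multilinear and skew-symmetric.

\begin{lemma}\label{lemma: symbols}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item A symbol vanishes if two of its entries have sum $0$ or $1$.
\item A symbol vanishes if $a_1\in1+n^2\pi R$.
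\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Tate's argument. Let the two entries be $a$ and $b-a$, with $b\in\{0,1\}$. On the finite \'etale cover $z^n=a$ the Kummer class of $a$ vanishes, and $b-a$ is the norm of $b-z$. Now apply the projection formula.

(2) Write $a_1=1+n^2\pi x$. The equation $(1+n\pi z)^n=a_1$ can be rewritten as $z+\pi g(z)=x$, with $g\in\Os_L[z]$. So $a_1$ is an $n$-th power on an \'etale $\W$-scheme with the same special fibre as $\W$, and $\res$ factors through the generic fibre of that scheme.
\end{proof}

\subsection{The filtration on symbols}\label{subsection: filtration}
For $m\geq1$, let $U^m\subseteq\Hs$ be the subsheaf generated by the symbols
\[
\{1-\pi^mx,a_2,\dots,a_r\},\qquad x\in R,\quad a_2,\dots,a_r\in R[1/\pi]^\times .
\]
We write $[x;a_2,\dots,a_r]$ for the class of this symbol in $\gr^m:=U^m/U^{m+1}$. It is additive in $x$ and vanishes for $x\in\pi R$, so $p$ kills $\gr^m$. By Lemma~\ref{lemma: symbols}(2), $U^m=0$ for large $m$. In particular, a power of $p$ kills $U^1$.

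\begin{lemma}\label{lemma: forms}
There are maps of abelian sheaves
\begin{align*}
\rho\colon\Omega^{r-1}_Y&\rightarrow\gr^m, & \bar x\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{r-1}&\mapsto[x;u_1,\dots,u_{r-1}],\\
\sigma\colon\Omega^{r-2}_Y&\rightarrow\gr^m, & \bar x\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{r-2}&\mapsto[x;\pi,u_1,\dots,u_{r-2}].
\end{align*}
Their images generate $\gr^m$, and they satisfy $\rho\circ d=-m\sigma$ and $\sigma\circ d=0$.
\end{lemma}
\begin{proof}
The case $r=1$ is clear, so let $r\geq2$. We work on stalks, and use repeatedly that a local ring is additively generated by its units. For $x,u\in R^\times$, Lemma~\ref{lemma: symbols}(1) gives $[xu;\pi^mxu,\dots]=0$, that is,
\begin{equation}\label{eq: Steinberg}
[xu;u,\dots]=-[xu;\pi^mx,\dots].
\end{equation}
If $\bar u=1$, this says that $[x;u,\dots]=-[x;\pi^mx,\dots]=0$. So a bracket depends on its unit entries only through their reductions. Since $-1\equiv(-1)^p\bmod\pi$, we get
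\[
[x;a,a,\dots]=[x;a,-1,\dots]=p\,[x;a,-1,\dots]=0.
\]
Thus brackets are alternating in $a_2,\dots,a_r$, and those appearing in the statement generate $\gr^m$.

Put $S:=R/\pi R$. The map $x\otimes u\mapsto x\dlog u$ identifies $\Omega^1_S$ with the quotient of the $S$-module $S\otimes_\Z S^\times$ by the relations
\[
\textstyle\sum_\nu u_\nu\otimes u_\nu=0\qquad\text{for } u_\nu\in S^\times\text{ with }\sum_\nu u_\nu=0.
\]
Indeed, $\sum u_\nu\mapsto\sum u_\nu\otimes u_\nu$ is a well-defined derivation from $S$ to this quotient, and it induces the inverse map. Taking exterior powers, we see that $\rho$ and $\sigma$ are well defined provided that $\sum[xu_\nu;u_\nu,\dots]=0$ whenever $x,u_\nu\in R^\times$ and $\sum\bar u_\nu=0$. This holds because the right-hand side of \eqref{eq: Steinberg} is additive in $\bar u$.

Finally, \eqref{eq: Steinberg} with $x=1$ reads $[u;u,\dots]=-m[u;\pi,\dots]$. As $d\bar u=\bar u\dlog\bar u$, this is the identity $\rho\circ d=-m\sigma$. For $r\geq3$ it also gives $[u;u,\pi,\dots]=-m[u;\pi,\pi,\dots]=0$, so $\sigma\circ d=0$.
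\end{proof}

We now work modulo $p$. Put
\[
G^m:=\frac{U^m+pU^1}{U^{m+1}+pU^1}\qquad\text{and}\qquad C^m:=\operatorname{coker}\bigl(\rho\colon\Omega^{r-1}_Y\rightarrow G^m\bigr).
\]
By Lemma~\ref{lemma: forms}, $\sigma$ induces a surjection $\Omega_Y^{r-2}\rightarrow C^m$, and $m$ kills $C^m$.

\begin{lemma}\label{lemma: C^m}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $p\nmid m$ or $m>e'$, then $C^m=0$.
\item If $p\mid m$ and $m<e'$, then $C^m$ is a quotient of $B^{r-1}_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $m$ and $p$ kill $C^m$, which settles the case $p\nmid m$. For $s\geq1$, a symbol with first entry $(1-\pi^sx)^p$ lies in $pU^1$, and
\begin{equation}\label{eq: binomial}
(1-\pi^sx)^p\equiv1-\pi^{e+s}cx-\pi^{ps}x^p\pmod{\pi^{e+s+1}}.
\end{equation}
If $m>e'$, take $s=m-e$, so that $ps>m$. Then every bracket $[cx;\dots]$ vanishes in $G^m$, and so $C^m=0$.

If $m=ps<e'$, then $e+s>m$, and every bracket $[x^p;\dots]$ vanishes in $G^m$. By the Cartier isomorphism \cite[Theorem~0.2.1.9]{Illusie}, the sheaf $Z^{r-2}_Y$ is additively generated by the exact forms and the forms $\bar x^p\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{r-2}$. The surjection $\sigma\colon\Omega_Y^{r-2}\rightarrow C^m$ kills both kinds, so it factors through $\Omega^{r-2}_Y/Z^{r-2}_Y\simeq B^{r-1}_Y$.
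\end{proof}

\subsection{Cycle classes and evaluation maps}
The Milnor $K$-sheaf $\K_r$ on $Y$ is the quotient of $(\Os_Y^\times)^{\otimes r}$ by the tensors in which two entries have sum $1$. It maps to the Gersten complex, a complex of flasque sheaves whose differentials are given by tame symbols and whose $r$-th cohomology group on $Y$ is $\CH_0(Y)$. The following statements hold for every smooth, proper, geometrically integral variety $Y$ of dimension $r$ over a finite field $\ell$.

\begin{thm}\label{thm: zero-cycles}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The induced map $\h^r(Y,\K_r)\rightarrow\CH_0(Y)$ is an isomorphism.
\item The degree zero subgroup $A_0(Y)\subseteq\CH_0(Y)$ is finite and isomorphic to the kernel of $\pi_1^{\mathrm{ab}}(Y)\rightarrow\operatorname{Gal}(\bar\ell/\ell)$. In particular, it is a finite quotient of $\pi_1(\bar Y)$.
\end{enumerate}
\end{thm}
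\begin{proof}
Part (1) is due to Kato \cite{KatoChow}.\footnote{It also follows from the Gersten resolution of Kerz's improved Milnor $K$-sheaf \cite{Kerz}, which is the quotient of $\K_r$ by a subsheaf supported at closed points.} Part (2) is due to Kato and Saito \cite{KS}; see \cite[Theorem~8.7]{Schmidt} for a version that does not assume projectivity.
\end{proof}

\begin{prop}\label{prop: criterion}
Assume that $\h^0(Y,\Omega^1_Y)=0$, that $\h^1(\bar Y,\Z/n\Z)=0$ and that $\h^r(Y,C^m)=0$ for all $m\geq1$. Then the cycle class $\cl(P)\in\h^{2r}(X,\mu_n^{\otimes r})$ is the same for all $P\in X(L)$, and $\ev_\A$ is constant on $X(L)$ for every $\A\in\br(X)[n]$.
\end{prop}
\begin{proof}
\emph{Step 1: $\h^r(Y,U^1)=0$.} Serre duality gives $\h^r(Y,\Omega^{r-1}_Y)=0$. By right exactness $\h^r(Y,G^m)=\h^r(Y,C^m)=0$ for all $m$. The $G^m$ are the graded pieces of a finite filtration of $U^1/pU^1$, so
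\[
\h^r(Y,U^1)/p=\h^r(Y,U^1/pU^1)=0.
\]
The claim follows because a power of $p$ kills $U^1$.

\vspace{1mm}
\emph{Step 2: a cycle class map on $\CH_0(Y)$.} Two lifts of a unit differ by a factor in $1+\pi R$, and a pair $(\bar u,1-\bar u)$ lifts to $(u,1-u)$. So lifting the entries of a symbol gives a well-defined map $\K_r\rightarrow\Hs/U^1$. Let $\Phi$ be the composition
\begin{multline*}
\CH_0(Y)\xleftarrow{\sim}\h^r(Y,\K_r)\rightarrow\h^r(Y,\Hs/U^1)\xleftarrow{\sim}\h^r(Y,\Hs)\\
\xleftarrow{\sim}\h^{2r}(Y,\tau_{\leq r}\G)\rightarrow\h^{2r}(Y,\G)\xleftarrow{\sim}\h^{2r}(X,\mu_n^{\otimes r}).
\end{multline*}
The four isomorphisms come, in order, from Theorem~\ref{thm: zero-cycles}(1), from Step~1, from the vanishing of $\h^q(Y,-)$ for $q>r$, and from proper base change.

\vspace{1mm}
\emph{Step 3: $\Phi([\bar P])=\pm\cl(P)$ for $P\in X(L)$, with a sign depending only on $r$.} We show that both classes are obtained from the symbol of a system of local coordinates. Extend $P$ to a section $\mathcal P$ of $\X$. Choose an open neighbourhood $\W$ of $\mathcal P$ and an \'etale map $(t_1,\dots,t_r)\colon\W\rightarrow\mathbb{A}^r_{\Os_L}$ whose zero locus is $\mathcal P$. For $0\leq q\leq r$ put
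\[
T_q:=\{t_1=\dots=t_q=0,\ t_{q+1}\cdots t_r\neq0\}\subseteq\W,
\]
so that $T_0$ is open and $T_r=\mathcal P$ is closed in $\X$. For a complex of sheaves $\mathcal F$, the boundary maps in cohomology with supports compose to
\[
\delta\colon\h^a(T_0,\mathcal F)\rightarrow\h^{a+1}_{T_1}(\X,\mathcal F)\rightarrow\dots\rightarrow\h^{a+r}_{T_r}(\X,\mathcal F)\rightarrow\h^{a+r}(\X,\mathcal F).
\]
Intersecting the $T_q$ with $X$ or $Y$ defines $\delta$ on these schemes too, in the \'etale or Zariski topology. In every case $\delta$ is composition with a pull-back of one morphism $\Z\rightarrow\Z_{T_0}[r]$ in the derived category of $\X_{\mathrm{Zar}}$, where $\Z_{T_0}$ denotes extension by zero. Hence $\delta$ is natural in $\mathcal F$ and commutes with $\res$.

On $X$, purity identifies the boundary maps with the successive residues along $t_1=0,\dots,t_r=0$, and the last arrow with the Gysin map of $P$. In the Gersten complex of $Y$, the boundary maps are the successive tame symbols. In both cases the $q$-th map removes the entry $t_q$, up to a universal sign. Therefore
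\[
\delta(t_1\cup\dots\cup t_r)=\pm\cl(P)\qquad\text{and}\qquad\delta\{\bar t_1,\dots,\bar t_r\}=\pm[\bar P].
\]
Now $\res(t_1\cup\dots\cup t_r)$ lies in $\h^r(T_0\cap Y,\G)=\h^r(T_0\cap Y,\tau_{\leq r}\G)$. It maps to the section $\{t_1,\dots,t_r\}$ of $\Hs$, which has the same image in $\Hs/U^1$ as the section $\{\bar t_1,\dots,\bar t_r\}$ of $\K_r$. Applying $\delta$ to these classes gives elements that correspond to each other along the chain defining $\Phi$, as required.

\vspace{1mm}
\emph{Step 4: conclusion.} Since $\h^1(\bar Y,\Z/n\Z)=0$, Theorem~\ref{thm: zero-cycles}(2) shows that $A_0(Y)$ has order prime to $n$. Thus $\Phi$ kills $A_0(Y)$, and by Step~3 the class $\cl(P)$ does not depend on $P$. Lift $\A$ to $\alpha\in\h^2(X,\mu_n)$, and let $f\colon X\rightarrow\operatorname{Spec}(L)$ be the structure map. By the projection formula,
\[
\ev_\A(P)=P^*\alpha=f_*P_*P^*\alpha=f_*(\cl(P)\cup\alpha)\in\h^2(L,\mu_n)=\br(L)[n],
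\]
which does not depend on $P$ either.
\end{proof}

\section{Primes of ordinary reduction}\label{section: ordinary}
We use the same notion of ordinarity as \cite{Pagano}, which is that of Bloch and Kato \cite[Section~7]{BK}.

\begin{defi}
The variety $Y$ is \emph{ordinary} if $\h^a(Y,B^q_Y)=0$ for all $a$ and $q$.
\end{defi}

The sheaves $B^q_Y$ are coherent when $\Os_Y$ acts through Frobenius, so the Zariski and \'etale topologies give the same condition.

\begin{proof}[Proof of Theorem~\ref{thm: ordinary}]
We may assume that $r=\dim V\geq1$. The group $\br(V)$ is torsion; let $n$ be the order of $\A$. We check the hypotheses of Proposition~\ref{prop: criterion} for $L=k_\ip$ and $X=V_L$. The first one is assumed.

If $n$ is a power of $p$, then $\h^1(\bar Y,\Z/n\Z)=0$ because $\h^1(\bar Y,\Z/p\Z)=0$. If $\Pic(\bar V)$ is torsion-free, the same holds for any $n$. Indeed, the specialisation map $\pi_1(\bar V)\rightarrow\pi_1(\bar Y)$ is surjective, so $\h^1(\bar Y,\Z/n\Z)$ embeds in $\h^1(\bar V,\Z/n\Z)\simeq\Pic(\bar V)[n]$.

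Since $(p-1)\nmid e$, the number $e'$ is not an integer. By Lemma~\ref{lemma: C^m}, every $C^m$ is therefore zero or a quotient of $B^{r-1}_Y$. As $Y$ is ordinary, $\h^r(Y,B^{r-1}_Y)=0$, and right exactness gives $\h^r(Y,C^m)=0$.
\end{proof}

\begin{rmk}
If $e<p-1$, then $e'<p$ and all the $C^m$ vanish, whether or not $Y$ is ordinary. The same proof then gives the criterion of \cite[Theorem~D]{BN} recalled in the introduction.
\end{rmk}

\section{Ordinary case: the hypothesis on the Picard group}\label{section: example}
We show that the last assertion of Theorem~\ref{thm: ordinary} needs a hypothesis on $\Pic(\bar V)$. The following standard lemma will also be used in Section~\ref{section: non-ordinary}.

\begin{lemma}\label{lemma: ordinary surface}
If $Y$ is a surface and the Frobenius $F$ is bijective on $\h^a(Y,\Os_Y)$ for all $a$, then $Y$ is ordinary.
\end{lemma}
\begin{proof}
The Cartier operator $C$ on $\h^a(Y,\Omega^2_Y)$ is Serre dual to $F$ on $\h^{2-a}(Y,\Os_Y)$, so it is bijective as well. Now take cohomology in the exact sequences
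\[
0\rightarrow\Os_Y\xrightarrow{F}\Os_Y\rightarrow B^1_Y\rightarrow0,\qquad 0\rightarrow B^2_Y\rightarrow\Omega^2_Y\xrightarrow{C}\Omega^2_Y\rightarrow0.\qedhere
\]
\end{proof}

\begin{example}\label{example: Enriques}
Let $V$ be an Enriques surface over $\Q$, and let $\chi\in\h^1(V,\Z/2\Z)$ be the class of its K$3$ double cover. Let $p$ be a sufficiently large prime. The cover extends to an \'etale double cover of smooth projective $\Z_p$-schemes, with geometrically integral special fibres $Y'\rightarrow Y$. By semicontinuity,
\[
\h^0(Y,\Omega^1_Y)=\h^1(Y,\Os_Y)=\h^2(Y,\Os_Y)=0.
\]
So $Y$ is ordinary by Lemma~\ref{lemma: ordinary surface}, and $\h^1(\bar Y,\Z/p\Z)=0$ by the Artin--Schreier sequence. Moreover, $p-1$ does not divide $e_\ip=1$.

The class $\A:=\chi\cup(p)\in\br(V)[2]$ vanishes at $P\in V(\Q_p)$ exactly when $\bar P$ lifts to $Y'(\F_p)$. By the Lang--Weil estimates, $Y(\F_p)$ has $p^2+O(p^{3/2})$ points, of which $\frac12|Y'(\F_p)|=\frac12p^2+O(p^{3/2})$ lift. Since $V(\Q_p)\rightarrow Y(\F_p)$ is surjective by Hensel's lemma, $\ev_\A$ is not constant.
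\end{example}

\section{Primes of non-ordinary reduction}\label{section: non-ordinary}
For K$3$ surfaces it remains to treat the index $m=e'$, which Lemma~\ref{lemma: C^m} leaves out.

\begin{proof}[Proof of Theorem~\ref{thm: non-ordinary}]
The special fibre $Y$ is a K$3$ surface \cite[Remark~11.5]{BN}, so $\h^0(Y,\Omega^1_Y)=0$ by the theorem of Rudakov and Shafarevich \cite[Theorem~9.5.1]{Huybrechts}. The group $\Pic(\bar V)$ is torsion-free, so $\h^1(\bar Y,\Z/n\Z)=0$ for all $n$, as in Section~\ref{section: ordinary}. By Proposition~\ref{prop: criterion}, it suffices to show that $\h^2(Y,C^m)=0$ for all $m$.

We have $e'\leq p$, so Lemma~\ref{lemma: C^m}(1) gives $C^m=0$ unless $m=p$ and $e=p-1$. In that case, \eqref{eq: binomial} with $s=1$ shows that the surjection $\sigma\colon\Os_Y\rightarrow C^p$ kills the sections $\bar x^p+\bar c\bar x$. Hence $\h^2(Y,C^p)$ is a quotient of the cokernel of
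\[
F+\bar c\colon\h^2(Y,\Os_Y)\rightarrow\h^2(Y,\Os_Y).
\]
As $Y$ is not ordinary and $\h^1(Y,\Os_Y)=0$, Lemma~\ref{lemma: ordinary surface} shows that $F$ is not bijective on the one-dimensional space $\h^2(Y,\Os_Y)$. So $F$ is zero on this space, and the cokernel vanishes because $\bar c\neq0$.
\end{proof}

\end{document}
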